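\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \O {\mathcal{O}}
\def \A {\mathcal{A}}
\def \E {\mathcal{E}}
\def \N {\mathcal{N}}
\def \V {\mathcal{V}}
\def \CC {\mathbb{C}}
\def \P {\mathbb{P}}
\def \QQ {\mathbb{Q}}
\def \Db {\mathbf{D}^b}
\def \Sym {\mathrm{Sym}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Calabi--Yau subcategories for Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

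\begin{document}

\begin{abstract}
We classify smooth Fano complete intersections in projective spaces whose derived category consists of a connected Calabi--Yau category of positive dimension and an exceptional collection. Apart from hypersurfaces, there is only one series of them. This gives a negative answer to a question of Przyjalkowski and Shramov. For a very general member of any other family with Hodge numbers of Calabi--Yau type, we show that even the Hodge structure is not that of a commutative or non-commutative Calabi--Yau variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, and let $\Db(X)$ be the bounded derived category of coherent sheaves on it. The Hochschild homology
$$
HH_s(X)\cong\bigoplus_{q-p=s}H^q(X,\Omega_X^p)
$$
is additive in semi-orthogonal decompositions of $\Db(X)$, see~\cite{Kuz09}. So the components of $\Db(X)$ leave traces in the Hodge diamond, and one can try to find varieties with interesting components by looking at their Hodge numbers. We study how reliable this test is for Calabi--Yau components.

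\begin{definition}[{cf.~\cite{IM15}, \cite[\S1]{PS20}}]
Let $m$ be a positive integer. The variety $X$ is \emph{of $m$-Calabi--Yau type} if $\dim HH_{-m}(X)=1$ and $HH_s(X)=0$ for $s<-m$.
\end{definition}

The categorical counterpart of this notion is as follows.

\begin{definition}
An admissible subcategory $\A\subset\Db(X)$ is \emph{$m$-Calabi--Yau} if its Serre functor is isomorphic to the shift $[m]$. As in~\cite{Kuz19}, isomorphisms of functors are understood as isomorphisms of kernels, or equivalently of dg bimodules. The category $\A$ is \emph{connected} if $HH^0(\A)=\CC$. An \emph{$m$-Calabi--Yau decomposition} for $X$ is a semi-orthogonal decomposition
$$
\Db(X)=\langle\A,E_1,\ldots,E_r\rangle,
$$
where $\A$ is connected and $m$-Calabi--Yau, and the objects $E_j$ are exceptional.
\end{definition}

Brav, Gao, and Wang proved that $HH_s(\A)=0$ for $|s|>m$ whenever $\A$ is $m$-Calabi--Yau, see~\cite[Theorem~1.1(ii)]{BGW26}. Thus a variety with an $m$-Calabi--Yau decomposition, $m>0$, is of $m$-Calabi--Yau type.

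Now let $X\subset\P^N$ be a smooth Fano complete intersection of multidegree $(d_1,\ldots,d_k)$. We always assume that $k\ge 1$ and $2\le d_1\le\ldots\le d_k$, and we put
$$
n=N-k,\qquad i_X=N+1-\sum d_j>0.
$$
Przyjalkowski and Shramov found all such varieties of Calabi--Yau type. Their result also covers weighted complete intersections.

\begin{theorem}[{\cite[Theorem~1.8]{PS20}}]\label{theorem:PS}
The variety $X$ is of $m$-Calabi--Yau type exactly when $d_j<d_k$ for all $j<k$, the degree $d_k$ divides $i_X$, and $m=n-2i_X/d_k$.
\end{theorem}

There are infinitely many such families in every codimension. For $k=1$ all of them have Calabi--Yau decompositions by a theorem of Kuznetsov, see~\cite{Kuz19}. This led to the following question, with intersections of a quadric and a cubic as a test case.

\begin{question}[{\cite[Example~1.10]{PS20}}]\label{question:PS}
Does a Fano complete intersection of $m$-Calabi--Yau type and of codimension $k\ge 2$ have an $m$-Calabi--Yau decomposition?
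\end{question}

The closest earlier result is due to Kuznetsov and Perry~\cite{KP21}. They computed the Serre dimensions of the orthogonal to the standard collection $\O_X,\ldots,\O_X(i_X-1)$. Their formulas show that this category is not Calabi--Yau if $d_1<d_k$. This does not settle Question~\ref{question:PS}, since one may use another exceptional collection, and no classification of exceptional collections on $X$ is available. Sometimes another collection does help. For the intersection of a smooth quadric and a cubic in $\P^7$, one gets a $3$-Calabi--Yau category after adding a spinor bundle, see~\cite{IM15} and~\cite{Kuz19}.

Our main result answers Question~\ref{question:PS} for every smooth Fano complete intersection in a projective space, with no restrictions on the exceptional collection.

\begin{theorem}\label{theorem:main}
Let $X\subset\P^N$ be a smooth Fano complete intersection, and let $m$ be a positive integer. Then $X$ has an $m$-Calabi--Yau decomposition if and only if one of the following holds:
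\begin{itemize}
\item[(i)] $X$ is a hypersurface whose degree $d$ divides $N+1$, and $m=n-2i_X/d$;
\item[(ii)] $X$ is the intersection of a smooth quadric and a hypersurface of odd degree $d\ge 3$ in $\P^{2d+1}$, and $m=2d-3$.
\end{itemize}
\end{theorem}

In both cases the decomposition comes from the construction of~\cite{Kuz19}. The new assertion is that there are no other cases. In particular, the answer to Question~\ref{question:PS} is always negative for $k\ge 3$.

\begin{example}
A smooth intersection $X$ of a quadric $Q$ and a cubic in $\P^{3m-2}$, $m\ge 3$, is of $m$-Calabi--Yau type. For $m\ge 4$ it never has a Calabi--Yau decomposition. For $m=3$ it has one if and only if $Q$ is smooth. A general cubic section of a quadric of corank $1$ is smooth. Hence a Calabi--Yau decomposition can be lost under specialization in a smooth family of Fano varieties.
\end{example}

For very general complete intersections we need no assumption on the orthogonal to $\A$.

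\begin{corollary}\label{corollary:general}
Let $X\subset\P^N$ be a very general Fano complete intersection, and let $m$ be a positive integer. Then $\Db(X)$ contains a connected admissible $m$-Calabi--Yau subcategory if and only if $X$ and $m$ are as in Theorem~\ref{theorem:main}(i) or~(ii).
\end{corollary}

One could still hope that the Hodge structure of $X$ is explained by a Calabi--Yau category which lives on some other variety. Our second theorem excludes this too.

\begin{theorem}\label{theorem:Hodge}
Let $X\subset\P^N$ be a very general Fano complete intersection of $m$-Calabi--Yau type which is not listed in Theorem~\ref{theorem:main}. Let $Y$ be a smooth projective variety, and let $\A\subset\Db(Y)$ be a connected admissible $m$-Calabi--Yau subcategory. Then there is no injective linear map
$$
\varphi\colon H^n_{pr}(X,\QQ)\longrightarrow H^\bullet(Y,\QQ)
$$
whose complexification sends $H_{pr}^{p,q}(X)$ to $HH_{q-p}(\A)$ for all $p$ and $q$.

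In particular, $H^n_{pr}(X,\QQ)$ is not a Tate twist of a Hodge substructure of $H^m(Y,\QQ)$ for any smooth projective $m$-dimensional variety $Y$ with trivial canonical bundle.
\end{theorem}

The obstruction behind these results is the following. The Hochschild homology of a Calabi--Yau category is a free module of rank one over its Hochschild cohomology. Therefore, a polyvector field class on $X$ that annihilates the extreme Hodge component of $H^n(X,\CC)$ must annihilate all its off-diagonal components. Using Serre duality, we turn this into a divisibility condition in the Jacobian ring of $X$. Then we show that the condition fails outside the cases (i) and~(ii).

\medskip

The paper is organized as follows. In~\S\ref{section:preliminaries} we state the obstruction and compare the Jacobian ring with the cohomology of polyvector fields. In~\S\ref{section:products} we carry out the computations in the Jacobian ring. In~\S\ref{section:proofs} we prove the main results. In~\S\ref{section:discussion} we describe two cases that we do not settle: weighted complete intersections and fractional Calabi--Yau categories.

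\section{Preliminaries}\label{section:preliminaries}

Let $Y$ be a smooth projective variety. Calaque, Rossi, and Van den Bergh~\cite{CRV12} proved that the Hochschild--Kostant--Rosenberg maps, twisted by the square root of the Todd class, give an isomorphism of graded algebras
$$
HH^\bullet(Y)\cong\bigoplus_{p,q} H^q(Y,\Lambda^pT_Y)
$$
and a compatible isomorphism of graded modules
$$
HH_\bullet(Y)\cong\bigoplus_{p,q} H^q(Y,\Omega^p_Y),
$$
where polyvector fields act on forms by contraction. We always use these identifications. For an admissible subcategory $\A\subset\Db(Y)$, the map $HH_\bullet(\A)\to HH_\bullet(Y)$ is injective by additivity. So we regard $HH_\bullet(\A)$ as a subspace of $H^\bullet(Y,\CC)$.

\begin{lemma}\label{lemma:annihilator}
Let $\A\subset\Db(Y)$ be a connected admissible $m$-Calabi--Yau subcategory. Then $\dim HH_{-m}(\A)=1$. If a class $y\in HH^\bullet(Y)$ annihilates $HH_{-m}(\A)$, then it annihilates $HH_\bullet(\A)$.
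\end{lemma}

\begin{proof}
Let $\Delta$ and $\mathsf{S}$ be the diagonal and the Serre bimodules of the smooth proper dg category~$\A$. There are isomorphisms of $HH^\bullet(\A)$-modules
$$
HH_\bullet(\A)\cong\mathrm{Ext}^\bullet(\mathsf{S}^{-1},\Delta)\cong\mathrm{Ext}^\bullet(\Delta[-m],\Delta)=HH^{\bullet+m}(\A);
$$
this is well known, see~\cite[\S2]{KMM10}. Since $\A$ is connected, $HH_{-m}(\A)$ is spanned by one element $\omega$, and $\omega$ freely generates $HH_\bullet(\A)$.

Hochschild cochains of a dg category restrict to any full dg subcategory. For a chain of the subcategory, its cap product with a cochain equals its cap product with the restricted cochain. Hence $y$ acts on the subspace $HH_\bullet(\A)$ through its restriction $\bar{y}\in HH^\bullet(\A)$. If $\bar{y}\omega=0$, then $\bar{y}=0$.
\end{proof}

We will use the following special case of Kuznetsov's construction.

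\begin{theorem}[{\cite[\S3]{Kuz19}}]\label{theorem:Kuznetsov}
Let $M$ be a smooth projective variety with a line bundle $L$ such that $\omega_M\cong L^{-\ell}$ and
$$
\Db(M)=\langle\mathcal{B},\mathcal{B}\otimes L,\ldots,\mathcal{B}\otimes L^{\ell-1}\rangle.
$$
Let $X\in|L^{\delta}|$ be a smooth divisor, where $\delta<\ell$ and $\delta$ divides $\ell$. Then restriction to $X$ is fully faithful on $\langle\mathcal{B},\ldots,\mathcal{B}\otimes L^{\ell-\delta-1}\rangle$, and the orthogonal to its image is Calabi--Yau of dimension $\dim M+1-2\ell/\delta$.
\end{theorem}

Now let $X\subset\P^N$ be a smooth Fano complete intersection of dimension $n\ge 2$, given by equations $f_1=\ldots=f_k=0$. Write $i=i_X$, so that $\omega_X\cong\O_X(-i)$. Put $F=\sum w_jf_j$. The Jacobian ring
$$
R=\CC[x_0,\ldots,x_N,w_1,\ldots,w_k]\Big/\Big(f_1,\ldots,f_k,\frac{\partial F}{\partial x_0},\ldots,\frac{\partial F}{\partial x_N}\Big)
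$$
is bigraded by $\deg x_l=(0,1)$ and $\deg w_j=(1,-d_j)$. Consider also the commutative bigraded algebra
$$
P=\bigoplus_{a,j}P_{a,j},\qquad P_{a,j}=H^a\big(X,(\Lambda^aT_X)(j)\big).
$$
One has $P_{a,0}\subset HH^{2a}(X)$ and $P_{a,-i}\cong H^a(X,\Omega_X^{n-a})$. Up to signs, the product $P_{b,0}\times P_{a,-i}\to P_{a+b,-i}$ is the contraction. By Serre duality the pairings
\begin{equation}\label{eq:Serre}
P_{a,j}\times P_{n-a,-2i-j}\longrightarrow P_{n,-2i}\cong H^n(X,\omega_X)\cong\CC
\end{equation}
are perfect. For $j=-i$ this is the intersection pairing, up to sign.

The next lemma is proved by the Koszul complex argument familiar from infinitesimal Torelli theorems, cf.~\cite{Fl86}. We include the proof, because we need three different twists at once.

\begin{lemma}\label{lemma:Jacobian}
There is a homomorphism of bigraded algebras $\rho\colon R\to P$ such that for $1\le a\le n-1$ the following assertions hold.
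\begin{itemize}
\item[(i)] One has $\rho(R_{a,0})=P_{a,0}$. In particular, every element of $P_{a,0}$ is a homogeneous polynomial of degree $a$ in elements of $H^1(X,T_X)$.
\item[(ii)] The subspace $\rho(R_{a,-i})$ is the primitive part of $H^a(X,\Omega_X^{n-a})$.
\item[(iii)] The map $\rho$ is injective on $R_{a,-2i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\V=\O_X(1)^{\oplus(N+1)}$ and $\N=\bigoplus\O_X(d_j)$. Let $\E$ be the kernel of the surjection $\V\to\N$ given by the Jacobian matrix. For every $a$ we have an exact sequence
\begin{equation}\label{eq:Koszul}
0\to\Lambda^a\E\to\Lambda^a\V\to\Lambda^{a-1}\V\otimes\N\to\ldots\to\V\otimes\Sym^{a-1}\N\to\Sym^a\N\to 0.
\end{equation}
Together these sequences give a quasi-isomorphism of sheaves of dg algebras $\Lambda^\bullet\E\to\Lambda^\bullet\V\otimes\Sym^\bullet\N$. Therefore, the induced maps
$$
H^0\big(X,(\Sym^a\N)(j)\big)\longrightarrow H^a\big(X,(\Lambda^a\E)(j)\big)
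$$
form a homomorphism of algebras. Its source is $\CC[x,w]/(f_1,\ldots,f_k)$. The images of the last arrows of~\eqref{eq:Koszul} on global sections form the ideal generated by the $\partial F/\partial x_l$. So the homomorphism factors through $R$.

All terms of~\eqref{eq:Koszul} except $\Lambda^a\E$ are sums of line bundles $\O_X(t)$, and $H^q(X,\O_X(t))=0$ for $0<q<n$. Splitting~\eqref{eq:Koszul} into short exact sequences, we get
\begin{equation}\label{eq:R}
R_{a,j}\cong H^a\big(X,(\Lambda^a\E)(j)\big),\qquad 1\le a\le n-1.
\end{equation}

The Euler sequence gives an extension $0\to\O_X\to\E\to T_X\to 0$, whose class is a non-zero multiple of the hyperplane class $h\in H^1(X,\Omega_X^1)$. It induces exact sequences
\begin{equation}\label{eq:Euler}
0\to\Lambda^{a-1}T_X\to\Lambda^a\E\to\Lambda^aT_X\to 0.
\end{equation}
We define $\rho$ by composing with $\Lambda^a\E\to\Lambda^aT_X$. Note that $\Lambda^{a-1}T_X\cong\Omega_X^{n-a+1}(i)$. For $1\le a\le n-1$ we obtain from~\eqref{eq:R} and~\eqref{eq:Euler} an exact sequence
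$$
H^a\big(\Omega_X^{n-a+1}(i+j)\big)\to R_{a,j}\stackrel{\rho}{\longrightarrow}P_{a,j}\to H^{a+1}\big(\Omega_X^{n-a+1}(i+j)\big).
$$

For $j=0$ the last group is zero by Akizuki--Nakano vanishing. Also, every monomial of bidegree $(a,0)$ is a product of $a$ monomials of bidegree $(1,0)$. This proves~(i). For $j=-i$ the last arrow is a non-zero multiple of the cup product with $h$, which proves~(ii).

For $j=-2i$ the first group is dual to $H^{n-a}(\Omega_X^{a-1}(i))$. To prove~(iii) we show that the latter is zero. The dual of~\eqref{eq:Koszul}, with $a$ replaced by $a-1$, is a left resolution of $\Lambda^{a-1}\E^\vee$ of length $a-1$ by sums of line bundles $\O_X(t)$. Since $n-a>0$ and $(n-a)+(a-1)<n$, we have
$$
H^{n-a}\big(X,(\Lambda^{a-1}\E^\vee)(i)\big)=0.
$$
Local sections of $(\Lambda^{a-1}\E^\vee)(i)$ are the $(a-1)$-forms of weight $i$ on the punctured affine cone over $X$. The subsheaf $\Omega_X^{a-1}(i)$ consists of the forms killed by the contraction $\iota$ with the Euler vector field. By Cartan's formula, the operator $\frac{1}{i}\,\iota\circ d$ is a $\CC$-linear retraction onto this subsheaf. Hence $H^{n-a}(\Omega_X^{a-1}(i))=0$.
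\end{proof}

\section{Products in the Jacobian ring}\label{section:products}

Throughout this section we use the following notation.

\begin{notation*}
Let $X\subset\P^N$ be a smooth Fano complete intersection of $m$-Calabi--Yau type and of codimension $k\ge 2$. Put $d=d_k$ and $i=i_X$. By Theorem~\ref{theorem:PS} we have $d>d_{k-1}\ge 2$, the number $p=i/d$ is a positive integer, and $m=n-2p$. Let $s$ be the number of quadrics among $f_1,\ldots,f_k$, so that $0\le s\le k-1$.
\end{notation*}

Since $k\ge 2$ and $d\ge 3$, one has
\begin{equation}\label{eq:n}
n=i-1+\sum(d_j-1)\ge i+2.
\end{equation}
The only monomial of bidegree $(p,-i)$ is $w_k^p$. By Lemma~\ref{lemma:Jacobian}(ii), the class
$$
\omega=\rho(w_k^p)
$$
spans the one-dimensional space $H^p(X,\Omega_X^{n-p})=HH_{-m}(X)$.

\begin{definition}
An \emph{obstructing pair} is a pair of elements $u,u'\in R_{b,-i}$, where $2b\le i+1$, such that $uu'\notin w_k^pR$.
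\end{definition}

\begin{lemma}\label{lemma:duality}
Suppose that there is an obstructing pair. Then there are integers $1\le a\le n-1$ and $b<n/2$, and classes $y\in P_{a,0}$ and $v\in H^b(X,\Omega_X^{n-b})$, such that
$$
y\omega=0\quad\text{and}\quad yv\neq 0.
$$
\end{lemma}

\begin{proof}
Let $u,u'\in R_{b,-i}$ be an obstructing pair. Put $v=\rho(u)$, $v'=\rho(u')$, and $c=2b$. Since $R_{b,-i}\neq 0$, we have $b\ge p$. By~\eqref{eq:n} we have $c\le n-1$. Thus the numbers $c$, $c-p$, and $a=n-c$ all lie between $1$ and $n-1$.

We claim that
\begin{equation}\label{eq:multiples}
\omega\cdot P_{c-p,-i}=\rho\big(w_k^p\cdot R_{c-p,-i}\big).
\end{equation}
If $2(c-p)\neq n$, then all of $P_{c-p,-i}$ is primitive, and~\eqref{eq:multiples} follows from Lemma~\ref{lemma:Jacobian}(ii). If $2(c-p)=n$, we must also check that the product of $\omega$ with $h^{n/2}\in P_{n/2,-i}$ is zero in $P$. Any class in $H^1(X,T_X)$ acts on the Hodge cohomology as a derivation. It kills $h$, because $H^2(X,\O_X)=0$. So it kills $h^{n/2}$, and by Lemma~\ref{lemma:Jacobian}(i) so does every element of $P_{a,0}$. Hence $\omega\cdot h^{n/2}\in P_{c,-2i}$ is orthogonal to $P_{a,0}$, and it vanishes by~\eqref{eq:Serre}. This proves the claim.

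By~\eqref{eq:multiples} and Lemma~\ref{lemma:Jacobian}(iii), the class $vv'\in P_{c,-2i}$ does not lie in $\omega\cdot P_{c-p,-i}$. By~\eqref{eq:Serre} there is $y\in P_{a,0}$ such that
$$
y\omega\cdot P_{c-p,-i}=0\quad\text{and}\quad yvv'\neq 0.
$$
The first equality gives $y\omega=0$, again by~\eqref{eq:Serre}. The second relation gives $yv\neq 0$.
\end{proof}

It remains to find obstructing pairs. We start with the cases where they can be written down explicitly.

\begin{lemma}\label{lemma:explicit}
There is an obstructing pair in each of the following cases:
\begin{itemize}
\item[(i)] $s\ge 1$ and $i$ is even;
\item[(ii)] $s\ge 1$, the number $i$ is odd, and $p>1$;
\item[(iii)] $s\ge 1$, the number $i$ is odd, and the quadric $f_1=0$ is singular.
\end{itemize}
\end{lemma}

\begin{proof}
Since all $d_j\ge 2$, setting all $x_l$ to zero gives a homomorphism $R\to\CC[w_1,\ldots,w_k]$. In case~(i) take $u=u'=w_1^{i/2}$. In case~(ii) both $d$ and $p$ are odd, so $p\ge 3$; take $u=u'=w_kw_1^{(i-d)/2}$. In both cases the image of $uu'$ in $\CC[w_1,\ldots,w_k]$ is not divisible by $w_k^p$.

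In case~(iii) we may assume that $s=1$, since Lemma~\ref{lemma:quadrics} below treats $s\ge 2$ independently. Choose coordinates so that $f_1$ does not involve $x_0$. Setting all variables except $w_1$ and $x_0$ to zero gives a homomorphism $R\to\CC[w_1,x_0]/(x_0^3)$, because $d_j\ge 3$ for $j\ge 2$. It kills $w_k$, but it does not kill the square of $u=u'=w_1^{(i+1)/2}x_0$.

In all three cases the inequality $2b\le i+1$ is clear.
\end{proof}

\begin{lemma}\label{lemma:quadrics}
Suppose that $s\ge 2$ and $i$ is odd. Then there is an obstructing pair.
\end{lemma}

\begin{proof}
Put $b=(i+1)/2$ and $\bar{R}=R/(w_{s+1},\ldots,w_k)$. The space $\bar{R}_{2b,-2i}$ is spanned by the monomials of degree $i+1$ in $w_1,\ldots,w_s$ and of degree $2$ in $x_0,\ldots,x_N$. Each of them is a product of two monomials of bidegree $(b,-i)$. So it is enough to show that $\bar{R}_{2b,-2i}\neq 0$.

Let $R'$ be the Jacobian ring of the system of quadrics $f_1,\ldots,f_s$. The remaining equations have degree at least $3$, so $\bar{R}_{2b,-2i}=R'_{2b,-2i}$. This space is the cokernel of a matrix whose entries depend polynomially on $f_1,\ldots,f_s$. Hence its dimension is upper semicontinuous. So we may assume that the quadrics define a smooth complete intersection $X'\subset\P^N$. It is a Fano variety of dimension $n'=N-s>n$, with $i'=i_{X'}=N+1-2s$.

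Since $s\ge 2$, the primitive cohomology of $X'$ is non-zero, see for instance~\cite[Theorem~1.7(i)]{PS20}. The intersection pairing on it is non-degenerate. Since $h^{0,n'}(X')=0$, Lemma~\ref{lemma:Jacobian}(ii) shows that all of it comes from $R'$. Thus some product of two elements of $R'$ has non-zero image in $H^{n'}(X',\omega_{X'})$. So some monomial of bidegree $(n',-2i')$ is non-zero in $R'$.

This monomial has degree $n'>i+1$ in the variables $w_j$, and degree $2n'-2i'=2s-2\ge 2$ in the variables $x_l$. Therefore, it is divisible by a monomial of bidegree $(2b,-2i)$. The latter must also be non-zero in $R'$.
\end{proof}

\begin{lemma}\label{lemma:count}
Suppose that $s\le 1$ and $k\ge s+2$. Then there is an obstructing pair.
\end{lemma}

\begin{proof}
Put $g=f_{s+1}$ and $e=d_{s+1}$, so that $3\le e<d$. Consider the graded algebra
$$
B=\CC[x_0,\ldots,x_N]\Big/\Big(f_1,\ldots,f_k,\frac{\partial g}{\partial x_0},\ldots,\frac{\partial g}{\partial x_N}\Big).
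$$
There is a homomorphism $R\to B$ that sends $w_{s+1}$ to $1$ and all other $w_j$, including $w_k$, to zero. Put $b=\lceil i/e\rceil$ and $r=be-i$. Then $2b\le i+1$ and $0\le r\le e-1$.

It is enough to prove that $B_{2e-2}\neq 0$. Indeed, $B$ is generated in degree $1$, so in this case $B_{2r}\neq 0$. Then there are monomials $\mu$ and $\mu'$ of degree $r$ with $\mu\mu'\neq 0$ in $B$. The elements $w_{s+1}^b\mu$ and $w_{s+1}^b\mu'$ form an obstructing pair.

Put $\nu=N-s$ and $t=k-s-1\ge 1$. Since $i\ge d\ge e+1$, we have
$$
N+1=i+\sum d_j\ge 2s+te+2(e+1),
$$
and hence
\begin{equation}\label{eq:nu}
\nu\ge(t+2)e+1.
\end{equation}
Let $D_j$ be the dimension of the component of degree $j$ of
$$
C=\CC[x_0,\ldots,x_N]/(f_1,\ldots,f_s).
$$
The algebra $C$ is a free graded module over a polynomial ring in $\nu+1$ variables, with generators in non-negative degrees. Therefore,
\begin{equation}\label{eq:growth}
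D_j\ge\Big(1+\frac{\nu}{j}\Big)D_{j-1},\qquad j\ge 1.
\end{equation}

By Euler's formula, $g$ lies in the ideal of its partial derivatives. So $B$ is the quotient of $C$ by $N+1$ forms of degree $e-1$ and by the $t$ forms $f_{s+2},\ldots,f_k$, which have degree at least $e$. By~\eqref{eq:nu} and~\eqref{eq:growth} we have $tD_{e-2}<D_{e-1}$. Since $N+2\le\nu+3$, we get
$$
\dim B_{2e-2}\ge D_{2e-2}-(N+1)D_{e-1}-tD_{e-2}>D_{2e-2}-(\nu+3)D_{e-1}.
$$

It remains to check that $D_{2e-2}/D_{e-1}\ge\nu+3$. If $e=3$, then $\nu\ge 10$ by~\eqref{eq:nu}, and~\eqref{eq:growth} gives
$$
\frac{D_4}{D_2}\ge\frac{(\nu+3)(\nu+4)}{12}>\nu+3.
$$
If $e\ge 4$, then $\nu\ge 13$, and
$$
\frac{D_{2e-2}}{D_{e-1}}\ge\Big(1+\frac{\nu}{2(e-1)}\Big)^{e-1}\ge\Big(1+\frac{\nu}{4}\Big)^2>\nu+3.
$$
Thus $B_{2e-2}\neq 0$.
\end{proof}

We summarize the results of this section.

\begin{proposition}\label{proposition:key}
Let $X\subset\P^N$ be a smooth Fano complete intersection of $m$-Calabi--Yau type which is not listed in Theorem~\ref{theorem:main}. Then there is a class $y\in HH^\bullet(X)$ which is a homogeneous polynomial in elements of $H^1(X,T_X)$, annihilates $HH_{-m}(X)$, and does not annihilate $H^b(X,\Omega_X^{n-b})$ for some $b<n/2$.
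\end{proposition}

\begin{proof}
All hypersurfaces of Calabi--Yau type are listed in Theorem~\ref{theorem:main}(i), so $k\ge 2$. By Lemmas~\ref{lemma:duality} and~\ref{lemma:Jacobian}(i), it is enough to find an obstructing pair. Suppose that there is none.

Lemmas~\ref{lemma:explicit}(i) and~\ref{lemma:quadrics} show that $s\le 1$. Then Lemma~\ref{lemma:count} gives $k\le s+1$, so that $s=1$ and $k=2$. By Lemma~\ref{lemma:explicit} the number $i$ is odd, one has $p=1$, and the quadric $f_1=0$ is smooth. Hence $d=i$ is odd and $N+1=2d+2$. This is the case described in Theorem~\ref{theorem:main}(ii), which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{section:proofs}

We first prove a slightly stronger form of the necessity in Theorem~\ref{theorem:main}.

\begin{lemma}\label{lemma:necessity}
Let $X\subset\P^N$ be a smooth Fano complete intersection, and let $\A\subset\Db(X)$ be a connected admissible $m$-Calabi--Yau subcategory with $m>0$. Suppose that $HH_j(\A)=HH_j(X)$ for all $j\neq 0$. Then $X$ and $m$ are as in Theorem~\ref{theorem:main}(i) or~(ii).
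\end{lemma}

\begin{proof}
We have $\dim HH_{-m}(\A)=1$ by Lemma~\ref{lemma:annihilator}, and $HH_j(\A)=0$ for $j<-m$ by~\cite[Theorem~1.1(ii)]{BGW26}. So $X$ is of $m$-Calabi--Yau type, and $m$ is given by Theorem~\ref{theorem:PS}.

Suppose that $X$ is not listed in Theorem~\ref{theorem:main}. Take $y$ and $b$ as in Proposition~\ref{proposition:key}. By Lemma~\ref{lemma:annihilator}, the class $y$ annihilates $HH_\bullet(\A)$. But $2b\neq n$, so $HH_\bullet(\A)$ contains $H^b(X,\Omega_X^{n-b})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
An exceptional object contributes only to $HH_0(X)$. So the necessity follows from Lemma~\ref{lemma:necessity}.

Conversely, in case~(i) apply Theorem~\ref{theorem:Kuznetsov} with $M=\P^N$, $L=\O(1)$, $\mathcal{B}=\langle\O\rangle$, $\ell=N+1$, and $\delta=d$. We get a Calabi--Yau category of dimension
$$
N+1-\frac{2(N+1)}{d}=n-\frac{2i_X}{d}.
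$$

Case~(ii) is also among the examples of~\cite[\S4]{Kuz19}, and we recall the argument. Let $Q$ be the smooth quadric of dimension $2d$ that contains $X$. By~\cite{Ka88} it has a full exceptional collection
$$
\mathcal{S}_+,\ \mathcal{S}_-,\ \O_Q,\ \ldots,\ \O_Q(2d-1),
$$
where the spinor bundles fit into exact sequences
$$
0\to\mathcal{S}_\pm\to\O_Q^{\oplus 2^d}\to\mathcal{S}_\mp(1)\to 0.
$$
Mutate $\mathcal{S}_-$ to the right through $\O_Q,\ldots,\O_Q(d-1)$. Since $d$ is odd, the result is $\mathcal{S}_+(d)$ up to a shift. Therefore,
$$
\Db(Q)=\langle\mathcal{B},\mathcal{B}(d)\rangle,\qquad\mathcal{B}=\langle\mathcal{S}_+,\O_Q,\ldots,\O_Q(d-1)\rangle.
$$
Theorem~\ref{theorem:Kuznetsov} with $L=\O_Q(d)$, $\ell=2$, and $\delta=1$ gives a Calabi--Yau category of dimension $2d-3$.

In both cases the category $\A$ we have constructed is the orthogonal to an exceptional collection. It is connected, because $HH^0(\A)\cong HH_{-m}(\A)=HH_{-m}(X)$ is one-dimensional by Theorem~\ref{theorem:PS}.
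\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:general}]
The sufficiency is given by Theorem~\ref{theorem:main}. Let $\A\subset\Db(X)$ be a connected admissible $m$-Calabi--Yau subcategory. The subspace $HH_\bullet(\A)\subset H^\bullet(X,\CC)$ is the image of the operator induced by the projection functor to $\A$, see~\cite{Kuz09}. By~\cite[Theorem~1.2]{MS09}, this operator is given by the Mukai vector of the kernel of the projection. Hence $HH_\bullet(\A)$ is defined over $\QQ$. Its intersection with $H^n_{pr}(X,\CC)$ is then a rational Hodge substructure. This substructure contains the non-zero space $HH_{-m}(\A)$.

In particular, $X$ has a non-zero Hodge number $h^{p,q}$ with $p\neq q$. For such complete intersections, the monodromy group is Zariski dense in the orthogonal or symplectic group of $H^n_{pr}(X,\QQ)$, see~\cite{Be86}. Since $X$ is very general, each Hodge substructure is invariant under a subgroup of finite index in the monodromy group, see~\cite[Proposition~7.5]{De72}. Thus the Hodge structure $H^n_{pr}(X,\QQ)$ is irreducible, and $HH_\bullet(\A)$ contains $H^n_{pr}(X,\CC)$. Now Lemma~\ref{lemma:necessity} applies.
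\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Hodge}]
We first specify the generality condition. Let $U$ be the space of tuples $(f_1,\ldots,f_k)$ that define smooth complete intersections of the given multidegree. Choose countably many smooth projective families $\mathcal{Y}\to W$ over smooth varieties such that every smooth projective variety occurs as a fiber.

For each family consider the triples $(\xi,\eta,\varphi)$, where $\xi\in U$, $\eta\in W$, and
$$
\varphi\colon H^n_{pr}(X_\xi,\QQ)\to H^\bullet(\mathcal{Y}_\eta,\QQ)
$$
is a linear map that preserves the grading by $q-p$. This means that every component $H^n_{pr}(X_\xi,\QQ)\to H^r(\mathcal{Y}_\eta,\QQ)$ of $\varphi$ is a morphism of Hodge structures up to a Tate twist. So $\varphi$ is a sum of Hodge classes on $X_\xi\times\mathcal{Y}_\eta$.

By~\cite{CDK95}, such triples are parameterized by countably many algebraic varieties $Z\to U\times W$, along which $\varphi$ is flat. After stratifying, we may assume that every $Z$ is smooth. By generic smoothness, the critical values of each map $Z\to U$ lie in a proper closed subset. We assume that $X=X_\xi$, where $\xi$ is outside all these subsets.

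Suppose that $Y$, $\A$, and $\varphi$ as in the theorem exist. Then $(X,Y,\varphi)$ corresponds to a point of some $Z$, and the map $Z\to U$ is a submersion at this point. The Kodaira--Spencer map $T_\xi U\to H^1(X,T_X)$ is induced by $\rho$, so it is surjective by Lemma~\ref{lemma:Jacobian}(i). Choose a basis $\tau_1,\ldots,\tau_l$ of $H^1(X,T_X)$ and lift it to tangent vectors to $Z$. Let $\tau'_1,\ldots,\tau'_l\in H^1(Y,T_Y)$ be the Kodaira--Spencer classes of these vectors for the second family.

The map $\varphi$ commutes with the Gauss--Manin connections over $Z$ and respects the Hodge filtrations, up to Tate twists. On the associated graded pieces, the connection acts by contraction with the Kodaira--Spencer class. Hence
\begin{equation}\label{eq:Higgs}
\varphi(\tau_jv)=\tau'_j\varphi(v)\qquad\text{for all } v\in H^n_{pr}(X,\CC).
\end{equation}

Let $y=\Phi(\tau_1,\ldots,\tau_l)$ be the class given by Proposition~\ref{proposition:key}, where $\Phi$ is a homogeneous polynomial. Put $y'=\Phi(\tau'_1,\ldots,\tau'_l)\in HH^\bullet(Y)$. Let $\omega$ span $HH_{-m}(X)$. Since $\varphi$ is injective, $\varphi(\omega)$ spans $HH_{-m}(\A)$. By~\eqref{eq:Higgs} we have $y'\varphi(\omega)=\varphi(y\omega)=0$. So $y'$ annihilates $HH_\bullet(\A)$ by Lemma~\ref{lemma:annihilator}.

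It follows that $\varphi(yv)=y'\varphi(v)=0$ for all $v\in H^n_{pr}(X,\CC)$. Thus $y$ annihilates $H^n_{pr}(X,\CC)$, contrary to its choice. This proves the first assertion. The second one is its special case $\A=\Db(Y)$.
\end{proof}

\section{Discussion}\label{section:discussion}

Question~\ref{question:PS} also makes sense for weighted complete intersections, and we have not settled it in that generality. The obstruction of Lemma~\ref{lemma:annihilator} applies to them without change. However, the proof of Lemma~\ref{lemma:count} uses that all variables have weight $1$.

\begin{question}
Is there a smooth well formed Fano weighted complete intersection of codimension at least $2$, not an intersection with a linear cone, which has a Calabi--Yau decomposition with $m>0$ and is not listed in Theorem~\ref{theorem:main}(ii)?
\end{question}

Our argument also says nothing about fractional Calabi--Yau categories, that is, those for which some power of the Serre functor is a shift. Their Hochschild homology need not be a cyclic module over Hochschild cohomology. Such categories occur for all Fano hypersurfaces. In higher codimension, the results of~\cite{KP21} concern particular exceptional collections.

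\begin{question}
For which smooth Fano complete intersections is the orthogonal to some exceptional collection a fractional Calabi--Yau category of positive dimension?
\end{question}

\begin{thebibliography}{KMM10}

\bibitem[Be86]{Be86}
A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194}, Springer, 1986, 8--18.

\bibitem[BGW26]{BGW26}
C.~Brav, Y.~Gao, Z.~Wang, \emph{Calabi--Yau dimension and Hochschild traces}, arXiv:2612.28036.

\bibitem[CRV12]{CRV12}
D.~Calaque, C.~Rossi, M.~Van den Bergh, \emph{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. \textbf{176} (2012), 865--923.

\bibitem[CDK95]{CDK95}
E.~Cattani, P.~Deligne, A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[De72]{De72}
P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972), 206--226.

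\bibitem[Fl86]{Fl86}
H.~Flenner, \emph{The infinitesimal Torelli problem for zero sets of sections of vector bundles}, Math. Z. \textbf{193} (1986), 307--322.

\bibitem[IM15]{IM15}
A.~Iliev, L.~Manivel, \emph{Fano manifolds of Calabi--Yau Hodge type}, J. Pure Appl. Algebra \textbf{219} (2015), 2225--2244.

\bibitem[Ka88]{Ka88}
M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Kuz09]{Kuz09}
A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[Kuz19]{Kuz19}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

\bibitem[KMM10]{KMM10}
A.~Kuznetsov, L.~Manivel, D.~Markushevich, \emph{Abel--Jacobi maps for hypersurfaces and noncommutative Calabi--Yau's}, Commun. Contemp. Math. \textbf{12} (2010), 373--416.

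\bibitem[KP21]{KP21}
A.~Kuznetsov, A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[MS09]{MS09}
E.~Macr\`{\i}, P.~Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, Int. Math. Res. Not. (2009), no.~17, 3190--3220.

\bibitem[PS20]{PS20}
V.~Przyjalkowski, C.~Shramov, \emph{Hodge level for weighted complete intersections}, Collect. Math. \textbf{71} (2020), 549--574; arXiv:1801.10489.

\end{thebibliography}

\end{document}
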